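\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title[The affine nil-Hecke action by divided differences]{The affine nil-Hecke action on quantum cohomology by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

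\begin{document}

\begin{abstract}
Gonz\'alez, Mak and Pomerleano proved that a Hamiltonian action of a compact connected Lie group $G$ on a closed monotone symplectic manifold $M$ makes $QH^*_{S^1\times T}(M)$ a module over the affine nil-Hecke algebra $\hat H_*^{S^1\times T}(LG/T)$. We give a short proof, over $\Z$ or any field, that uses no moduli spaces over cycles in $LG/T$. Given the abelian shift operators and the classical divided differences, the theorem comes down to one divisibility. This follows from an explicit trivialization of the Seidel space of a coroot.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed symplectic manifold $(M^{2n},\omega)$ with $[\omega]=\lambda c_1(M)$ for some $\lambda>0$, and a Hamiltonian action of a torus $T$ on it. Let $\hT=S^1\times T$, with $S^1$ acting trivially on $M$. The coefficient ring $\bk$ is $\Z$ or a field of any characteristic. We write
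\[
V=QH^*_{\hT}(M)=H^*_T(M;\bk)[q^{\pm1}][u],
\]
where $q$ is the Novikov variable and $u$ is the equivariant parameter of $S^1$. Both have degree $2$. Each cocharacter $\sigma$ of $T$ has a $\bk[q^{\pm1}][u]$-linear shift operator $S_\sigma:V\to V$. These operators lift Seidel's representation \cite{Se}. They were introduced in algebraic geometry \cite{OP,BMO} and constructed in the present setting by Liebenschutz-Jones \cite{LJ}. They satisfy:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $S_0=\id$ and $S_\sigma S_\tau=S_{\sigma+\tau}$;
\item\label{B} $S_\sigma\circ\chi=(\chi-\langle\chi,\sigma\rangle u)\circ S_\sigma$ for each character $\chi\in H^2(BT;\Z)$;
\item\label{C} $S_\sigma$ commutes with the quantum connection $\nabla=uq\partial_q+c_1^T(M)\ast{}$.\footnote{The relative sign of the two terms depends on the choice of the generator $u$. Our conventions are fixed in \S\ref{ss:algebra} and \S\ref{ss:abelian}.}
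\end{enumerate}

From now on, suppose that $T$ is a maximal torus of a compact connected Lie group $G$, and that the action extends to a Hamiltonian action of $G$. Then the Weyl group $W$ acts on $V$, and so does the divided difference operator $D_\alpha$ of each root $\alpha$. The affine nil-Hecke algebra is the convolution algebra $\hat H_*^{\hT}(LG/T)$. It contains the classes of the fixed points $t_\sigma w\in LG/T$, and a Demazure element $\partial_\alpha$ for each simple root $\alpha$. Our aim is a short proof of the main theorem of Gonz\'alez, Mak and Pomerleano \cite[Theorem 1.1]{GMP}, in the following form.

\begin{thm}[see \S\ref{ss:module}]\label{t:main}
There is a unique $\bk[q^{\pm1}]$-linear module action
\[
\cS:\hat H_*^{\hT}(LG/T;\bk)\otimes_\bk QH^*_{\hT}(M)\longrightarrow QH^*_{\hT}(M)
\]
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cS(f\cdot a,-)=f\cdot\cS(a,-)$ for all $f\in H^*_{\hT}(pt)$ and all $a$;
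\item the class of the fixed point $t_\sigma w$ acts by $S_\sigma\circ w$;
\item $\partial_\alpha$ acts by $D_\alpha$ for each simple root $\alpha$ of $G$.
\end{enumerate}
If $2$ is invertible in $\bk$, then \textup{(i)} and \textup{(ii)} already determine the action.
\end{thm}

Their second theorem \cite[Theorem 1.2]{GMP} can then be checked on generators.

\begin{thm}[see \S\ref{ss:connection}]\label{t:connection}
Every operator $\cS(a,-)$ commutes with $\nabla$.
\end{thm}

Here is the idea. If $G$ is simple with highest root $\theta$, only one generator of the algebra has no evident action on $V$. It must act by
\begin{equation}\label{eq:idea}
\frac{1-S_{\theta^\vee}\,s_\theta}{u-\theta},
\end{equation}
so we have to show that the numerator vanishes at $u=\theta$. The operator $S_{\theta^\vee}$ counts sections of the bundle $S^3\times_{S^1}M\to\PP^1$. The circle $\theta^\vee$ extends to a homomorphism from $SU(2)=S^3$ to $G$, and this trivializes the bundle. The trivialization is equivariant for the subtorus $\{u=\theta\}$ of $\hT$, which gives the required vanishing.

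\subsection{Related constructions}

In \cite{GMP}, which builds on Savelyev's work \cite{Sa}, an operator is attached to every equivariant cycle in $LG/T$. This calls for a universal Seidel fibration over the loop group, smooth approximation of cycles, moduli spaces over those cycles, independence of the representing cycle in geometric homology, and compatibility with two limits. The module property is then reduced to \ref{A} by localization. The algebro-geometric versions \cite{Ch,CCL,CCCL} also count sections in families, parametrized by resolutions of affine Schubert varieties. The last two papers treat noncompact targets and matter representations, which we do not consider.

From \cite{GMP} we take the observation that the fixed points should act by $S_\sigma\circ w$ and that this controls the action. What we add is Proposition \ref{p:key}, which replaces the whole construction over cycles, together with a separate argument at the prime $2$. No result of \cite{GMP} enters our proofs. We quote the Kostant--Kumar description of the algebra, the classical properties of $D_\alpha$, and the abelian theory with its standard transversality and compactness results. The action in \cite{GMP} satisfies (i) and (ii), so it agrees with ours over fields of characteristic other than $2$. Their construction is still needed if one wants to read the operator of an arbitrary Schubert class as a single count of curves.

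The algebraic principle, that a Coxeter group action extends to the nil-Hecke algebra once a condition holds for each simple reflection, is well known; see \cite{KK,Lo,Gi,Ga}. For Grassmannians, an affine nil-Hecke action on quantum cohomology, going back to Peterson, is written with difference operators in \cite{GK}. At $u=0$, the divisibility in \eqref{eq:idea} reflects the affine blow-up description of the homology of the affine Grassmannian in \cite{BFM}. When all equivariant parameters vanish, it reduces to a case of Seidel's theorem that contractible loops act trivially \cite{Se}.

\subsection{Organization of the paper}

Section \ref{s:background} states the topological facts that we quote. Section \ref{s:shift} recalls the abelian shift operators and their naturality. Section \ref{s:properties} proves the divisibility and both theorems.

\section{Topological background}\label{s:background}

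If $\psi:K'\to K$ is a homomorphism and $f:X'\to X$ is a $\psi$-equivariant map, we write $(\psi,f)^*:H^*_K(X)\to H^*_{K'}(X')$ for the pull-back.

\subsection{The convolution algebra}\label{ss:algebra}

Identify each character of $\hT$ with the first Chern class of the corresponding line. Then $R=H^*(B\hT;\Z)$ is the symmetric algebra of the character lattice, and $u$ is the projection $\hT\to S^1$. Let $F$ be the fraction field of $R$, and let $\cX(T)$ be the cocharacter lattice of $T$. The group $\tW=\cX(T)\rtimes W$ acts on $\hT$ by
\[
t_\sigma w\,(a,t)=\bigl(a,\ \sigma(a)\,w(t)\bigr),
\]
and on characters by $x\chi=\chi\circ x^{-1}$. In particular $t_\sigma\chi=\chi-\langle\chi,\sigma\rangle u$ for a character $\chi$ of $T$. The twisted group ring $F\rtimes\tW$ has the product $(fx)(gy)=f\,x(g)\,xy$.

Let $\Delta$ be a set of simple roots of $G$. Form $\hD$ by adding $u-\theta$ to $\Delta$ for the highest root $\theta$ of each irreducible component, and put $s_{u-\theta}=t_{\theta^\vee}s_\theta$. The reflections $s_\beta$, $\beta\in\hD$, are Coxeter generators of a subgroup $W_{\mathrm{aff}}$. We have $\tW=W_{\mathrm{aff}}\rtimes\Pi$, where $\Pi$ is the stabilizer of the set $\hD$. Define
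\[
\partial_\beta=\beta^{-1}(1-s_\beta)\in F\rtimes\tW,
\qquad
\partial_\beta(f)=\frac{f-s_\beta(f)}{\beta}\in R\quad(f\in R).
\]

As in \cite{GMP}, $\hat H_*^{\hT}(LG/T)$ means the direct limit of the equivariant Borel--Moore homology groups of finite unions of Schubert varieties in $LG/T$. Its structure is classical.

\begin{thm}[Kostant--Kumar \cite{KK}; see also \cite{Ar} and {\cite[Chapter XI]{Ku}}]\label{t:KK}
The convolution ring $\cH=\hat H_*^{\hT}(LG/T;\Z)$ is the subring of $F\rtimes\tW$ generated by $R\rtimes\Pi$ and the $\partial_\beta$, $\beta\in\hD$. The fixed point $x\in\tW$ has class $x$, and $H^*_{\hT}(pt)$ acts by left multiplication. Defining relations over $R\rtimes\Pi$ are
\begin{gather}
\partial_\beta f=s_\beta(f)\,\partial_\beta+\partial_\beta(f)\quad(f\in R),\qquad \partial_\beta^2=0,\label{eq:R1}\\
\partial_\beta\partial_\gamma\partial_\beta\cdots=\partial_\gamma\partial_\beta\partial_\gamma\cdots\quad(\text{$m$ factors each, if $s_\beta s_\gamma$ has finite order $m$}),\label{eq:R2}\\
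\pi\,\partial_\beta\,\pi^{-1}=\partial_{\pi\beta}\quad(\pi\in\Pi).\label{eq:R3}
\end{gather}
With coefficients in $\bk$, the convolution algebra is $\cH\otimes\bk$.
\end{thm}

The references are phrased for Kac--Moody groups, so we recall why the statement applies to every $G$. The Bruhat cells \cite[\S8.7]{PS} are indexed by $\tW$ and are complex representations of $\hT$ with nonzero weights. Hence the Schubert classes form a basis over $R\otimes\bk$ for every $\bk$, and localization embeds $\cH$ in $F\rtimes\tW$. The Schubert curve joining $1$ to $s_\beta$ has class $\pm\partial_\beta$. For a reduced expression $x=s_{\beta_1}\cdots s_{\beta_l}\pi$, the Bott--Samelson resolution shows that $\partial_x=\partial_{\beta_1}\cdots\partial_{\beta_l}\pi$ is the Schubert class of $x$, up to sign. The relations are complete because they turn every word into a left $R$-linear combination of the $\partial_x$.

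\subsection{Divided differences}\label{ss:divided}

An element $w\in W$ with representative $\dot w\in G$ acts on $V$ by $(w^{-1},\dot w^{-1})^*$. For a root $\alpha$, let $G_\alpha\supset T$ be the connected subgroup with roots $\pm\alpha$, and put $\hG_\alpha=S^1\times G_\alpha$. If $X$ is a $\hG_\alpha$-space, the projection $p$ from its Borel construction for $\hT$ to its Borel construction for $\hG_\alpha$ has fibre $G_\alpha/T\cong S^2$. Orient this fibre using $\alpha$, and put $D_\alpha=p^*p_*$.

\begin{prop}[{\cite[\S1]{HS}}]\label{p:HS}
The following hold on $H^*_{\hT}(X;\bk)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha D_\alpha=1-s_\alpha$.
\item $D_\alpha$ commutes with $\hG_\alpha$-equivariant pull-backs and fibre integrations, and with multiplication by classes restricted from $H^*_{\hG_\alpha}(X)$.
\item If $S^1\times G$ acts on $X$, then $wD_\alpha w^{-1}=D_{w\alpha}$ for $w\in W$, and the $D_\alpha$ with $\alpha\in\Delta$ satisfy \eqref{eq:R1} and \eqref{eq:R2}.
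\end{enumerate}
\end{prop}

\section{Shift operators}\label{s:shift}

\subsection{The equivariant Seidel map}

We recall the usual definition in a form that displays its naturality. Let $K$ be a compact connected Lie group. A \emph{$K$-fibration} is a bundle $E=P\times_GM\to\PP^1$, where $P$ is a smooth principal $G$-bundle on which $K$ acts by automorphisms covering rotations about $0$ and $\infty$. Denote the fibres of $E$ over these points by $E_0$ and $E_\infty$.

Let $Y\to B$ be a principal $K$-bundle over a closed oriented manifold. Then $Y\times_KE\to B$ is a smooth family of Hamiltonian fibrations over Riemann spheres. Choose Hamiltonian connections and fibrewise compatible almost complex structures, depending smoothly on $b\in B$. The standard transversality and compactness theorem for monotone fibres says the following (\cite[Chapter 8]{MS}; see \cite{LO,LJ} for parameters). For generic choices, the pairs consisting of a point $b$ and a holomorphic section over $b$ of vertical Chern number $d$ form an oriented manifold of dimension $\dim B+2n+2d$. Evaluation at $0$ and $\infty$ is a pseudocycle in $Y\times_K(E_0\times E_\infty)$, and its bordism class is independent of the choices. It defines an integral homology class \cite{Zi}, whose Poincar\'e dual we call $\Gamma_d(Y,E)$.

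These classes commute with base change. Indeed, a map $B'\to B$ can be perturbed to be transverse to the moduli spaces and to the strata of their compactifications. The pulled-back data are then regular, and their moduli spaces are the fibre products. Letting $B$ run through finite-dimensional approximations of $BK$, we obtain a class
\[
\Gamma_d(E)\in H_K^{2n-2d}(E_0\times E_\infty;\Z)
\]
that pulls back to $\Gamma_d(Y,E)$ for every $Y$. The equivariant Seidel map is
\begin{equation}\label{eq:C}
C_E:H^*_K(E_0)[q^{\pm1}]\to H^*_K(E_\infty)[q^{\pm1}],\qquad
C_E(y)=\sum_d q^d\,(\pr_\infty)_*\bigl(\Gamma_d(E)\cup\pr_0^*y\bigr).
\end{equation}
The sum is finite. Degrees force $d\le n$. For a lower bound, take the connections close to those induced by one $K$-invariant connection on $P$. The energy identity then bounds the coupling area of holomorphic sections from below, independently of $Y$. By monotonicity, this area is $\lambda d$ plus a constant.

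\begin{lem}[Naturality]\label{l:natural}
Let $E'$ be a $K'$-fibration, $E$ a $K$-fibration and $\psi:K'\to K$ a homomorphism. Let $\Psi:E'\to E$ be induced by a $\psi$-equivariant isomorphism of principal $G$-bundles over the identity of $\PP^1$. Then
\[
(\psi,\Psi_\infty)^*\circ C_E=C_{E'}\circ(\psi,\Psi_0)^*.
\]
\end{lem}

\begin{proof}
Given a principal $K'$-bundle $Y'$, put $Y=Y'\times_{K'}K$. Then $\Psi$ identifies the families $Y'\times_{K'}E'$ and $Y\times_KE$, so we may use the same auxiliary data for both. Hence $\Gamma_d(E')=(\psi,\Psi_0\times\Psi_\infty)^*\Gamma_d(E)$. Fibre integration commutes with base change, so the claim follows from \eqref{eq:C}.
\end{proof}

\subsection{The action of the affine Weyl group}\label{ss:abelian}

The Seidel space of $\sigma\in\cX(T)$ is
\[
E(\sigma)=S^3\times_{S^1}M,\qquad[\zeta z_1,\zeta z_2;m]=[z_1,z_2;\sigma(\zeta)m]\quad(\zeta\in S^1),
\]
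projecting to $[z_1:z_2]\in\PP^1$. It is a $\hT$-fibration under
\begin{equation}\label{eq:action}
(a,t)\cdot[z_1,z_2;m]=[a^{-1}z_1,z_2;tm].
\end{equation}
Identify the fibres over $0=[1:0]$ and $\infty=[0:1]$ with $M$ by $[1,0;m]\mapsto m$ and $[0,1;m]\mapsto m$. Then $(a,t)$ acts on the fibre over $\infty$ by $t$. On the fibre over $0$ it acts by $\sigma(a)^{-1}t$, that is, through the automorphism $t_\sigma^{-1}$ of $\hT$. The shift operator is
\begin{equation}\label{eq:S}
S_\sigma=C_{E(\sigma)}\circ(t_\sigma^{-1},\id)^*:V\to V.
\end{equation}
Since $C_{E(\sigma)}$ is $R$-linear, $S_\sigma\circ f=t_\sigma(f)\circ S_\sigma$ for $f\in R$. This is \ref{B}. We quote the other two properties, as does \cite{GMP}. They involve only the action of $T$.

\begin{thm}[Liebenschutz-Jones \cite{LJ}]\label{t:LJ}
The operators \eqref{eq:S} satisfy \ref{A} and \ref{C}.
\end{thm}

In \cite{LJ} the counts \eqref{eq:C} are expressed through Morse complexes of Borel spaces. These complexes are free over $\Z$, so any coefficients may be used. That paper also normalizes by a fixed point $m\in M$. With $\chi=c_1^T(M)|_m$, this replaces $S_\sigma$ by $q^{\langle\chi,\sigma\rangle}S_\sigma$ and $\nabla$ by $\nabla-\chi$. The change does not affect \ref{A}, and by \ref{B} it does not affect \ref{C}.

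\begin{lem}\label{l:weyl}
The rule $t_\sigma w\mapsto S_\sigma\circ w$ makes $V$ a module over $R\rtimes\tW$.
\end{lem}

\begin{proof}
The map $E(\sigma)\to E(w\sigma)$, $[z;m]\mapsto[z;\dot wm]$, is equivariant for the automorphism $w$ of $\hT$. By Lemma \ref{l:natural},
\[
w^{-1}\circ S_{w\sigma}=C_{E(\sigma)}\circ(t_{w\sigma}^{-1}w,\dot w)^*=C_{E(\sigma)}\circ(w\,t_\sigma^{-1},\dot w)^*=S_\sigma\circ w^{-1}.
\]
The other relations involving $S_\sigma$ are \ref{A} and \ref{B}.
\end{proof}

\section{Properties of shift operators}\label{s:properties}

\subsection{The shift operator of a coroot}

\begin{prop}\label{p:key}
For every root $\alpha$ of $G$, we have $(1-S_{\alpha^\vee}s_\alpha)V\subset(u-\alpha)V$.
\end{prop}

\begin{proof}
Define $\iota:T\to\hT$ by $\iota(t)=(\alpha(t),t)$. The restriction
\[
r=(\iota,\id)^*:H^*_T(M)[q^{\pm1}][u]\to H^*_T(M)[q^{\pm1}]
\]
is the substitution $u\mapsto\alpha$, so its kernel is $(u-\alpha)V$. We must show that $r\circ S_{\alpha^\vee}\circ s_\alpha=r$.

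Let $\phi:SU(2)\to G$ be the homomorphism attached to $\alpha$. It sends $\operatorname{diag}(\zeta,\zeta^{-1})$ to $\alpha^\vee(\zeta)$, and conjugation by $t\in T$ multiplies the upper right entry by $\alpha(t)$ and the lower left entry by $\alpha(t)^{-1}$. For $z=(z_1,z_2)\in S^3$ put
\[
g(z)=\phi\begin{pmatrix}z_2&-\bar z_1\\ z_1&\bar z_2\end{pmatrix}.
\]
Then
\[
g(\zeta z)=g(z)\,\alpha^\vee(\zeta),\qquad g(\alpha(t)^{-1}z_1,z_2)\,t=t\,g(z_1,z_2).
\]
By the first identity, the formula
\[
\Psi:E(\alpha^\vee)\longrightarrow E(0)=\PP^1\times M,\qquad \Psi[z;m]=[z;g(z)m],
\]
defines an isomorphism. It comes from an isomorphism of principal bundles, given by the same formula with $G$ in place of $M$. By the second identity and \eqref{eq:action}, $\Psi$ commutes with the action of $\iota(T)$. Over $\infty$ it is the identity. Over $0$ it is the action of $\nu=g(1,0)$, which represents $s_\alpha$.

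Let $E'$ be $E(\alpha^\vee)$ regarded as a $T$-fibration through $\iota$. Apply Lemma \ref{l:natural} with $\psi=\iota$, first to $\id:E'\to E(\alpha^\vee)$ and then to $\Psi:E'\to E(0)$. Since $s_\alpha$ acts on $V$ by $(s_\alpha,\nu)^*$, we get
\[
r\circ S_{\alpha^\vee}\circ s_\alpha=C_{E'}\circ(s_\alpha t_{\alpha^\vee}^{-1}\iota,\ \nu)^*,
\qquad
r\circ S_0=C_{E'}\circ(\iota,\nu)^*.
\]
The formula $s_\alpha(t)=\alpha^\vee(\alpha(t))^{-1}t$ shows that $s_\alpha t_{\alpha^\vee}^{-1}\iota=\iota$. The two right-hand sides therefore agree, and $S_0=\id$.
\end{proof}

Because $\langle\alpha,\alpha^\vee\rangle=2$, the group $\langle\alpha,\cX(T)\rangle$ is either $\Z$ or $2\Z$. Call $\alpha$ \emph{even} in the second case. The roots of $SU(2)$ are an example.

\begin{rem}
If $\alpha$ is not even, the proposition is purely formal: conjugate $1-s_\alpha=\alpha D_\alpha$ by $S_\sigma$, where $\langle\alpha,\sigma\rangle=1$. For $SU(2)$ some geometric input is necessary. Over $\mathbb{Q}$, replacing $S_{k\alpha^\vee}$ by $(-1)^kS_{k\alpha^\vee}$ preserves \ref{A}--\ref{C} and Lemma \ref{l:weyl}, but destroys the divisibility.
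\end{rem}

\subsection{Module property}\label{ss:module}

Let $\Sigma$ be the set of nonzero elements of $R$ that act injectively on $V$. It is multiplicatively closed, and it is $\tW$-stable by Lemma \ref{l:weyl}. So $V$ embeds in $\Sigma^{-1}V$, which is a module over the subring $\Sigma^{-1}R\rtimes\tW$ of $F\rtimes\tW$. The next lemma draws a topological conclusion from the invertibility of Seidel maps, in the spirit of \cite{LMP}.

\begin{lem}\label{l:injective}
Let $\alpha$ be a root of $G$. Then $u-\alpha\in\Sigma$. If $2$ is invertible in $\bk$, or if $\alpha$ is not even, then also $\alpha\in\Sigma$.
\end{lem}

\begin{proof}
Elements of $V$ are polynomials in $u$. Comparing leading coefficients shows that $\alpha-ku$ acts injectively whenever the integer $k$ is invertible in $\bk$. This proves the first claim. Under either hypothesis of the second claim, some $t_\sigma\alpha=\alpha-\langle\alpha,\sigma\rangle u$ has this form, and $\Sigma$ is $\tW$-stable.
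\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} when $2$ is invertible in $\bk$]
Let $\beta\in\hD\cap\Sigma$. Then $\partial_\beta$ acts on $\Sigma^{-1}V$, and it preserves $V$. Indeed, for $\beta\in\Delta$ it acts on $V$ as $D_\beta$, by Proposition \ref{p:HS}(a), and for $\beta=u-\theta$ we apply Proposition \ref{p:key}. Thus, for any $\bk$,
\begin{equation}\label{eq:sub}
\text{the subring $\cH'\subset\cH$ generated by $R\rtimes\tW$ and the $\partial_\beta$, $\beta\in\hD\cap\Sigma$, acts on $V$.}
\end{equation}
If $2$ is invertible, then $\hD\subset\Sigma$ by Lemma \ref{l:injective}, so $\cH'=\cH$. The action is $\bk[q^{\pm1}]$-linear, hence is an action of $\cH\otimes\bk$. It satisfies (i)--(iii) by construction. Conditions (i) and (ii) determine it, because $\beta\partial_\beta=1-s_\beta$ and $\beta$ acts injectively.
\end{proof}

In characteristic $2$ an even root acts by zero, so we cannot divide by it. Over $\Z$ it may kill torsion classes. In these cases we use $D_\alpha$ itself, and we need one more fact.

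\begin{lem}\label{l:conjugate}
If $x\in\tW$, and both $\alpha$ and $x\alpha$ are roots of $G$, then $xD_\alpha x^{-1}=D_{x\alpha}$ on $V$.
\end{lem}

\begin{proof}
Write $x=wt_\sigma$. The hypothesis says that $\langle\alpha,\sigma\rangle=0$. By Proposition \ref{p:HS}(c), it suffices to show that $S_\sigma$ commutes with $D_\alpha$.

The circle $\sigma$ is central in $G_\alpha$. So \eqref{eq:action}, with $t\in G_\alpha$, makes $E(\sigma)$ a $\hG_\alpha$-fibration. By the proof of Lemma \ref{l:natural}, the classes $\Gamma_d(E(\sigma))$ are restricted from $\hG_\alpha$-equivariant cohomology. Hence $C_{E(\sigma)}$ commutes with $D_\alpha$, by \eqref{eq:C} and Proposition \ref{p:HS}(b). Moreover, $t_\sigma^{-1}$ extends to the automorphism $(a,g)\mapsto(a,\sigma(a)^{-1}g)$ of $\hG_\alpha$, which is the identity on $\hG_\alpha/\hT$. Thus $(t_\sigma^{-1},\id)$ induces an isomorphism of the oriented sphere bundles defining $D_\alpha$. So the other factor of \eqref{eq:S} commutes with $D_\alpha$ too.
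\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} in general]
Keep the action \eqref{eq:sub} of $\cH'$. By Lemma \ref{l:injective}, each $\alpha\in\hD\setminus\Sigma$ lies in $\Delta$ and is even. Let $\partial_\alpha$ act by $D_\alpha$ for these roots as well. We check \eqref{eq:R1}--\eqref{eq:R3}.

A relation involving only roots in $\Sigma$ is an identity in $\cH'$, so it holds on $V$. An instance of \eqref{eq:R1} or \eqref{eq:R2} involving only roots in $\Delta$ holds by Proposition \ref{p:HS}(c). Two cases remain, each with a root $\alpha\in\Delta\setminus\Sigma$.

The first is \eqref{eq:R3} for $\alpha$. Since $\Sigma$ is $\tW$-stable, $\pi\alpha$ lies in $\hD\setminus\Sigma\subset\Delta$, and Lemma \ref{l:conjugate} applies.

The second is \eqref{eq:R2} for $\alpha$ and $\beta=u-\theta$. If $\alpha=\theta$, then $s_\beta s_\alpha=t_{\theta^\vee}$ has infinite order and there is no relation. Otherwise $|\langle\alpha,\theta^\vee\rangle|\le1$, since $\theta$ is a long root of its component. As $\alpha$ is even, $\langle\alpha,\theta^\vee\rangle=0$. So $s_\beta\alpha=\alpha$ and $s_\alpha\beta=\beta$, and the relation says that $\partial_\alpha$ and $\partial_\beta$ commute. Now $D_\alpha$ commutes with $s_\beta$ by Lemma \ref{l:conjugate}, and with $\beta$ by \eqref{eq:R1}. Therefore
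\[
\beta\,[D_\alpha,\partial_\beta]=[D_\alpha,1-s_\beta]=0,
\]
and we may cancel $\beta\in\Sigma$.

Thus $\cH\otimes\bk$ acts on $V$, and (i) and (iii) hold. Each $s_\beta=1-\beta\partial_\beta$ and each $\pi\in\Pi$ acts as in Lemma \ref{l:weyl}, which gives (ii). Finally, (i)--(iii) prescribe the action of every generator other than the $\partial_{u-\theta}$, and these are forced because $u-\theta\in\Sigma$.
\end{proof}

\subsection{Quantum connection}\label{ss:connection}

\begin{proof}[Proof of Theorem \ref{t:connection}]
The connection is $R$-linear, and it commutes with every $S_\sigma$ by \ref{C}. Both $c_1^T(M)$ and the three-point Gromov--Witten classes of $M$ are restricted from $G$-equivariant cohomology. So $c_1^T(M)\ast{}$ commutes with every $D_\alpha$, by Proposition \ref{p:HS}(b). The same is clear for $uq\partial_q$. Hence $\nabla$ commutes with $D_\alpha$, with $s_\alpha=1-\alpha D_\alpha$, and so with all of $\tW$. For $\beta=u-\theta$ we get $\beta[\nabla,\partial_\beta]=[\nabla,1-s_\beta]=0$, and again we may cancel $\beta$. Thus $\nabla$ commutes with a set of generators of $\cH$.
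\end{proof}

\begin{example}
Let $G=SU(2)$ act on $M=\PP^1$, with $\bk=\mathbb{Q}$ and $\alpha=2h$. Let $p=c_1^T(\mathcal{O}(1))$, so that $p\ast p=h^2+q^2$ and $\nabla(1)=2p$. The action factors through $SO(3)$. Thus $S_{\alpha^\vee}=S^2$, where $S$ is the shift operator of $\alpha^\vee/2$ and $S\circ h=(h-u/2)\circ S$. The Seidel space of $\alpha^\vee/2$ is the first Hirzebruch surface, and only its exceptional section contributes to $S(1)$. Using \ref{C}, we find
\[
S(1)=q^{-1}(p+h),\qquad S(p)=\tfrac12\nabla S(1)=q+q^{-1}(h-u/2)(p+h).
\]
It follows that $S_{\alpha^\vee}s_\alpha(1)=1-(u-\alpha)\,q^{-2}(p+h)$. This exhibits the divisibility of Proposition \ref{p:key}, and gives $\partial_{u-\alpha}\cdot1=q^{-2}(p+h)$.
\end{example}

\end{document}
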